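\documentclass[12pt]{amsart}
\usepackage{amssymb,esint}

\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}
\newtheorem{Def}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}

\title[The sharp distance to cones]{Monotonicity for Ricci curvature and the sharp distance to cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

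\begin{abstract}
On an $n$-manifold with nonnegative Ricci curvature and Euclidean volume growth, we determine how the derivative of Colding's monotone quantity controls the Gromov-Hausdorff distance to the nearest cone. For $n\geq 4$ it bounds the $n$-th power of this distance on every scale, and for $n=3$ it does so up to a logarithm. No smaller power is possible. In particular, the power $2+2\epsilon$ that was first announced is not.

We also show that the power $2$, with no $\epsilon$, does hold for an averaged distance between consecutive scales. This gives a criterion for uniqueness of the tangent cone at infinity that requires no regularity of the cross-section.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M^n$ is a complete manifold with nonnegative Ricci curvature and $n\geq 3$. We fix $x\in M$ and write $\rho=d(x,\cdot)$ and $B_r=B_r(x)$. Our main estimates hold for balls of all sizes, with constants depending only on the dimension and a lower bound for the volume growth.

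By the Bishop-Gromov theorem, $r^{-n}\Vol(B_r)$ decreases from the volume $\V_0$ of the Euclidean unit ball to a limit $\V_M$. We assume that $\V_M>0$, that is, that $M$ has Euclidean volume growth. Cheeger and Colding, \cite{ChC1}, proved that a ball is close to a cone on any scale where this ratio is almost constant. Closeness is measured by
\begin{equation}
\Theta_r=\inf_{Y}\ r^{-1}\,d_{GH}(B_r,B_r(v))\, ,
\end{equation}
where $Y$ ranges over metric spaces of diameter at most $\pi$ and $v$ is the vertex of the cone $C(Y)$.

Colding, \cite{C}, found monotone quantities whose derivatives can be computed exactly. Let $G$ be the minimal positive Green's function with pole $x$, normalized to be $\rho^{2-n}$ on $\RR^n$. Put $b=G^{\frac{1}{2-n}}$ and
\begin{equation}
A(r)=r^{1-n}\int_{b=r}|\nabla b|^3\, ,\quad V(r)=r^{-n}\int_{b\leq r}|\nabla b|^4\, ,\quad T=\Hess_{b^2}-\frac{\Delta b^2}{n}\,g\, .
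\end{equation}
His first monotonicity formula reads
\begin{equation}\label{e:mono}
\cE(r):=r\,\left(A-2(n-1)\,V\right)'(r)=\frac{r^{-n}}{2}\int_{b\leq r}\left(|T|^2+\Ric(\nabla b^2,\nabla b^2)\right)\, .
\end{equation}
Its geometric content lies in lower bounds for $\cE$ in terms of $\Theta$.

We recall what is known about such bounds. Section 4 of the 2011 preprint \cite{C}, which is the version we refer to throughout, states that for every $\epsilon>0$ and large $r$
\begin{equation}\label{e:claimed}
\Theta_{r/c}^{1+\epsilon}\leq C\,r^{-n}\int_{b\leq r}|T|\qquad\text{and}\qquad \Theta_{r/c}^{2+2\epsilon}\leq C\,\cE(r)\, ;
\end{equation}
the proof is deferred to a later paper. Colding and Minicozzi, \cite{CM2}, obtained the power $2$ on annuli in Ricci-flat manifolds close to a cone with smooth cross-section. For general nonnegative Ricci curvature they sketched a bound on annuli with an unspecified power $2+\mu(n)$. Breiner and Park, \cite{BP}, use the estimates for both balls and annuli with such unspecified powers. The best explicit power that we know of is due to Huang, Luo and Zhou, \cite{HLZ}. Without assuming a lower volume bound, they estimate $\Theta$ by the power $\frac{1}{44(4n+1)}$ of the $L^1$ error of an almost conical function.

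Our main result, Theorem \ref{t:main}, gives the optimal power. For all $r>0$,
\begin{align}
\Theta_{r/c}^{\,n}&\leq C\,r\,\left(A-2(n-1)\,V\right)'(r)&&\text{if } n\geq 4\, ,\label{e:main1}\\
\Theta_{r/c}^{\,n}&\leq C\,r^{-n}\int_{b\leq r}|T|&&\text{if } n\geq 3\, .\label{e:main2}
\end{align}
In neither inequality can $n$ be replaced by a smaller power, even for a single manifold and large $r$; see Theorem \ref{t:sharp}. So \eqref{e:claimed} is false for small $\epsilon$, and \eqref{e:main1}, \eqref{e:main2} are the strongest estimates of this form that are true. In dimension three we prove \eqref{e:main1} only with a logarithmic loss,
\begin{equation}\label{e:main3}
\Theta_{r/c}\leq C\,\cE(r)^{\frac13}\,\log\left(\e+\cE(r)^{-1}\right)\, ,
\end{equation}
and we do not know whether the logarithm is needed.

The purpose of \eqref{e:claimed} in \cite{C} was a criterion for uniqueness of tangent cones. Uniqueness fails in general, \cite{CN2}, and for the criterion it matters that the power is near $2$. We recover and strengthen the criterion by changing the distance. Let $X_r$ be the set $\{b\leq r\}$, rescaled to unit size and given a natural probability measure, and let $\DD$ be the Gromov-Wasserstein distance. Theorem \ref{t:speed} shows that
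\begin{equation}
\DD(X_r,X_{2r})^2\leq C\,\cE(cr)\, .
\end{equation}
It follows that the tangent cone at infinity is unique as soon as $\int^\infty\sqrt{\cE(r)}\,\frac{dr}{r}<\infty$; see Theorem \ref{t:unique}.

The main estimate comes from a statement about almost conical functions, Theorem \ref{t:conical}, which needs no lower volume bound. Suppose that $\cE=\delta^n$. We want the gradient flow of $b^2$ to act as a dilation with errors of order $\delta$. Averaging over the geodesics between two $\delta$-balls does not give this, since these geodesics may fill only a tube of width $\delta$. We use random broken geodesics instead. They spread out like a power of the distance to the endpoints, yet their expected length exceeds the distance by only $O(\delta)$. We flow each vertex for a different time, chosen so that the changes in energy telescope. This gives the law of cosines with an error linear in $\delta$.

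Several ingredients are borrowed. The segment inequality, and the plan of reaching a cone through the law of cosines, are from \cite{ChC1}. That the excess is quadratic on average, and that heat flow detects this, is an idea of Colding and Naber, \cite{CN1}. Following most of a small ball along a flow goes back to \cite{CN1} and \cite{KW}, and estimating the logarithm of the distance between trajectories to \cite{CD}; see also \cite{BS}. The telescoping is a discrete form of the classical projective symmetry of the action of a free particle. The flow of $b$ was used to compare scales in the smooth Ricci-flat setting in \cite{CM2} and \cite{P}.

\section{The Green's function}\label{s:green}

In this section, and in Sections \ref{s:dist} and \ref{s:unique}, we assume that $\V_M\geq\V_m>0$. Constants depend only on $n$, $\V_m$ and the exponent $p$ when there is one.

We will use the following from \cite[Sections 2 and 3]{C}:
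\begin{equation}\label{e:facts}
\Delta b^2=2n\,|\nabla b|^2\, ,\quad |\nabla b|\leq 1\, ,\quad \int_{b\leq r}|\nabla b|^2=\V_0\,r^n\, ,\quad c_0\,\rho\leq b\leq\rho\, .
\end{equation}
The lower bound for $b$, with $c_0=c_0(n,\V_m)>0$, is the Li-Yau upper bound for $G$, \cite{LY}. Set $b_\infty=(\V_M/\V_0)^{\frac{1}{n-2}}$. By \cite{C}, the function $A$ decreases from $n\V_0$ at $0$ to $n\V_0\,b_\infty^2$ at infinity, and $V(r)=r^{-n}\int_0^rs^{n-1}A(s)\,ds$. By \cite{CM1}, $b/\rho\to b_\infty$ at infinity.

\subsection{Integrals along geodesics}

Call a pair of distinct points $(z,z')$ \emph{regular} if $z'$ is not in the cut locus of $z$ and the minimizing geodesic between them misses $x$. Almost every pair is regular. For a Borel function $F\geq0$, let $F[z,z']$ be its integral along this geodesic with respect to arclength. We need the segment inequality of \cite{ChC1} in the following form. In the second bound it is the diameters of the sets that appear, not the distance between them.

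\begin{Lem}\label{l:segment}
If $U$ and $U'$ have volume at least $v$ and diameter at most $s$, then
\begin{equation}\label{e:segment}
\fint_U\fint_{U'}\frac{F[z,z']}{d(z,z')}\leq\frac{2^n}{v}\int_MF\, ,\qquad \fint_U\fint_{U'}F[z,z']\leq\frac{2^n\,s}{v}\int_MF\, .
\end{equation}
\end{Lem}

\begin{proof}
By symmetry it is enough to fix $z$ and treat the half of the geodesic nearer to $z'$. In polar coordinates $(r,\xi)$ at $z$, the volume density satisfies $J(r,\xi)\leq 2^{n-1}J(r',\xi)$ for $r/2\leq r'\leq r$, up to the cut locus. So
\[
J(r,\xi)\int_{r/2}^rF(r',\xi)\,dr'\leq 2^{n-1}\int_{r/2}^r(FJ)(r',\xi)\,dr'\, .
\]
For the first bound, integrate against $r^{-1}dr\,d\xi$ and use $\int_{r'}^{2r'}r^{-1}dr\leq1$. For the second, integrate against $dr\,d\xi$ and use that on $U'$ the coordinate $r$ lies in an interval of length $s$.
\end{proof}

\subsection{The trace of the Hessian}

The next lemma shows that $T$ controls the whole Hessian of $b^2$. It is a weighted Poincar\'e inequality, proven by chaining annuli as in \cite{Mi}.

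\begin{Lem}\label{l:poincare}
Let $p\geq1$, $R>0$ and $a=\fint_{B_R}|\nabla b|^2$. Then $c_0^n\leq a\leq1$ and
\begin{equation}
\int_{B_R}\left||\nabla b|^2-a\right|^p\leq C\int_{B_{2R}}|T|^p\, .
\end{equation}
\end{Lem}

\begin{proof}
The bounds for $a$ follow from \eqref{e:facts}, since $\{b<c_0R\}\subset B_R$. Put $f=|\nabla b|^2$. Differentiating $|\nabla b^2|^2=4b^2f$ gives $b\,\nabla f=T(\nabla b)$, so $\rho\,|\nabla f|\leq C\,|T|$.

Let $R_j=2^{-j}R$ and $\Omega_j=B_{R_j}\setminus B_{R_j/4}$, and let $a_j$ be the mean of $f$ on $\Omega_j$. By volume comparison, $\Omega_j$ and $\Omega_j\cap\Omega_{j+1}$ have volume comparable to $R_j^n$. We claim that for some $\epsilon=\epsilon(n,\V_m)\in(0,\frac1{16})$
\begin{equation}\label{e:annulus}
\|f-a_j\|_{L^p(\Omega_j)}\leq C\,\beta_j\, ,\qquad\text{where }\beta_j=\|T\|_{L^p(B_{2R_j}\setminus B_{\epsilon R_j})}\, .
\end{equation}
Rescale so that $R_j=1$ and fix $z\in\Omega_j$. If the geodesic from $z$ to $w\in B_1$ meets $B_\epsilon$, then it contains an arc of length $\epsilon$ that lies in $B_{2\epsilon}$, and this arc is at distance at least $\frac18$ from $z$. In polar coordinates at $z$ we see that the set of such $w$ has volume at most $2\cdot16^{n-1}\Vol(B_{2\epsilon})/\epsilon$. Fix $\epsilon$ so that this is at most $\frac14\Vol(B_1)$. Then for $z,z'\in\Omega_j$, at least half of all $w\in B_1$ are joined to both points within $B_2\setminus B_\epsilon$. With $F=|\nabla f|^p\,1_{B_2\setminus B_\epsilon}$, it follows that
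\[
|f(z)-f(z')|^p\leq C\fint_{B_1}\left(F[z,w]+F[z',w]\right)dw\, .
\]
Averaging in $z,z'$ and using Lemma \ref{l:segment} gives \eqref{e:annulus}.

On the overlap of consecutive annuli, \eqref{e:annulus} yields $|a_j-a_{j+1}|\leq C\,R_j^{-n/p}(\beta_j+\beta_{j+1})$. Hence
\[
\|f-a_0\|_{L^p(\Omega_j)}\leq C\sum_{i\leq j}2^{-(j-i)n/p}\,\beta_i\, .
\]
By Young's inequality for sequences, $\int_{B_R}|f-a_0|^p\leq C\sum_j\beta_j^p\leq C\int_{B_{2R}}|T|^p$. Replacing $a_0$ by the mean $a$ at most doubles the $L^p$ norm.
\end{proof}

\section{Almost conical functions}\label{s:conical}

Fix $1\leq p\leq\frac{n+1}{2}$ and set
\begin{equation}
\eta(\delta)=\delta\ \text{ if }p<\tfrac{n+1}{2}\, ,\qquad \eta(\delta)=\delta\,\log(\e+\delta^{-1})\ \text{ if }p=\tfrac{n+1}{2}\, ,
\end{equation}
with $\eta(0)=0$. In this section no assumption is made on the volume growth.

\begin{Thm}\label{t:conical}
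Let $\Lambda\geq1$ and $R=20\,\e^{6\Lambda}$. Suppose that $u$ is continuous on $M$ and smooth on $M\setminus\{x\}$, with $u(x)=0$ and
\begin{equation}
|\nabla u|\leq\Lambda\,\rho\, ,\qquad|\Delta u|\leq\Lambda\, ,\qquad\int_{B_R}|\Hess_u-g|^p\leq\delta^n\,\Vol(B_1)\, .
\end{equation}
Then $\Theta_1\leq C(n,p,\Lambda)\,\eta(\delta)$.
\end{Thm}

The proof takes up the rest of the section. Constants, including those in $O(\cdot)$, depend only on $n,p,\Lambda$. We may assume that $\delta$ is positive and, since $\Theta_1\leq2$, that it is small. Write $\eta=\eta(\delta)$ and $S=\Hess_u-g$, and normalize the volume so that $\Vol(B_1)=1$.

Set $R_0=4\,\e^{2\Lambda}$ and $R_1=9\,\e^{2\Lambda}$. By volume comparison,
\begin{equation}\label{e:vol}
\Vol(B_s(y))\geq s^n/C\qquad\text{for }y\in B_{R_1}\text{ and }s\leq1\, .
\end{equation}

\subsection{The flow}

Let $\Phi_t$ be the flow of $\nabla u$, with $\Phi_t(x)=x$. It changes both $\rho$ and the volume element by a factor between $\e^{-\Lambda|t|}$ and $\e^{\Lambda|t|}$. In particular it is defined for all $t$. We will only flow points of $B_{R_1}$, for times $|t|\leq4$. The resulting points, and all minimizing geodesics between them, lie in $B_R$.

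\begin{Lem}\label{l:variation}
Suppose that $z(\tau)$ and $z'(\tau)$ have velocities $\lambda\nabla u$ and $\lambda'\nabla u$, and let $d=d(z,z')$. At any time when the pair is regular,
\begin{equation}
\left|\frac{d}{d\tau}\frac{d^2}{2}-\frac{\lambda+\lambda'}{2}\,d^2-(\lambda'-\lambda)\left(u(z')-u(z)\right)\right|\leq\max\{|\lambda|,|\lambda'|\}\,d\;|S|[z,z']\, .
\end{equation}
\end{Lem}

\begin{proof}
Let $\gamma:[0,1]\to M$ be the geodesic and put $\lambda(t)=(1-t)\lambda+t\lambda'$. By the first variation formula,
\[
\frac{d}{d\tau}\frac{d^2}{2}=\Big[\lambda(t)\,\langle\nabla u,\dot\gamma\rangle\Big]_0^1=(\lambda'-\lambda)\left(u(z')-u(z)\right)+\int_0^1\lambda(t)\left(d^2+S(\dot\gamma,\dot\gamma)\right)dt\, .\qedhere
\]
\end{proof}

Since $\Phi_t$ preserves null sets, Fubini's theorem shows that in all our applications almost every initial pair is regular at almost every time. The distance is Lipschitz in time, so the lemma can be integrated.

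For $z\neq z'$ put
\[
\cD(z,z')=\sup_{|t|\leq4}\left|\log\frac{d(\Phi_tz,\Phi_tz')}{d(z,z')}\right|\, .
\]

\begin{Lem}\label{l:log}
If $U,U'\subset B_{R_1}$ have volume at least $\delta^n/K$, then $\fint_U\fint_{U'}\cD\leq C\,(1+K)$.
\end{Lem}

\begin{proof}
By Lemma \ref{l:variation} with $\lambda=\lambda'=1$, and since $|S|\leq1+|S|^p$,
\[
\cD(z,z')\leq\int_{-4}^4\left(2+\frac{|S|^p[\Phi_tz,\Phi_tz']}{d(\Phi_tz,\Phi_tz')}\right)dt\, .
\]
Change variables and apply the first inequality of \eqref{e:segment} to $\Phi_tU$, $\Phi_tU'$ and $F=|S|^p\,1_{B_R}$.
\end{proof}

Let $B_s(y)\subset B_{R_1}$ with $\delta\leq s\leq1$. By \eqref{e:vol} and Lemma \ref{l:log}, some $z\in B_s(y)$ has $\fint_{B_s(y)}\cD(z,\cdot)\leq C$. By Chebyshev's inequality, there is therefore a Borel set $U\subset B_s(y)$ with
\begin{equation}\label{e:core}
\Vol(U)\geq\tfrac12\Vol(B_s(y))\, ,\qquad\diam\Phi_tU\leq C\,s\ \text{ for }|t|\leq4\, .
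\end{equation}
We call $U$ a \emph{core} of $B_s(y)$.

\begin{Def}
For $s\geq\delta$, an \emph{$s$-packet} is a Borel set $U\subset B_{R_1}$ with $\Vol(U)\geq s^n/L$ and $\diam\Phi_tU\leq L\,s$ for $|t|\leq2$. Here $L=L(n,p,\Lambda)$ is fixed so large that, for each core $U$ of a ball of radius $s$ and each $|t|\leq2$, the set $\Phi_tU$ is an $s$-packet provided it lies in $B_{R_1}$.
\end{Def}

\begin{Lem}\label{l:crude}
If $z$ lies in an $s$-packet, $z'$ lies in an $s'$-packet and $|t|,|t'|\leq2$, then
\begin{equation}
d(\Phi_tz,\Phi_{t'}z')\leq C\left(d(z,z')+s+s'+|t-t'|\right)\, .
\end{equation}
\end{Lem}

\begin{proof}
By Lemma \ref{l:log}, some pair in the product of the two packets has $\cD\leq C$. The diameter bounds then give the claim for $t=t'$. Finally, $|\nabla u|\leq\Lambda R$ on $B_R$.
\end{proof}

\subsection{Deforming a broken geodesic}

Define
\begin{align}
\bar u_\alpha(y)&=\int_0^1u\left(\Phi_{-\log(1-\tau+\tau\e^{-\alpha})}\,y\right)d\tau\, ,\\
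W_{\alpha,\beta}(y,y')&=\tfrac12\,\e^{-\alpha-\beta}\,d^2(\Phi_\alpha y,\Phi_\beta y')-\tfrac12\,d^2(y,y')\\
&\qquad+(\e^{-\beta}-\e^{-\alpha})\left(\bar u_\beta(y')-\bar u_\alpha(y)\right)\, .\notag
\end{align}
On a cone with $u=\rho^2/2$, the law of cosines says that $W$ vanishes. In general, the substitution $\tau\mapsto1-\tau$ gives $\bar u_{-\alpha}(\Phi_\alpha y)=\bar u_\alpha(y)$, and so
\begin{equation}\label{e:reverse}
W_{-\alpha,-\beta}(\Phi_\alpha y,\Phi_\beta y')=-\e^{\alpha+\beta}\,W_{\alpha,\beta}(y,y')\, .
\end{equation}
It will thus be enough to bound $W$ from above. This is the key estimate.

\begin{Pro}\label{p:key}
Let $U,U'\subset B_{R_0}$ be $\delta$-packets. If $y\in U$, $y'\in U'$ and $|\alpha|,|\beta|\leq2$, then
\begin{equation}
W_{\alpha,\beta}(y,y')\leq C\,\eta\,\ell\, ,\qquad\text{where }\ell=\delta+d(y,y')+|\alpha-\beta|\, .
\end{equation}
\end{Pro}

\begin{proof}
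Write $d=d(y,y')$ and let $\gamma:[0,1]\to M$ be a minimizing geodesic from $y$ to $y'$.

\emph{Step 1: a random broken geodesic.} Let $J\geq1$ be the least integer with $2^J\delta\geq\ell$, so that $\delta/2\leq2^{-J}\ell\leq\delta$. List the numbers $0$, $1$, $2^{-j}$ and $1-2^{-j}$, for $1\leq j\leq J$, as $0=t_0<\dots<t_N=1$. Let $\kappa$ be the midpoint of the interval $[\frac{p-1}{n-1},\frac12]$ and put
\[
h_k=t_{k+1}-t_k\, ,\qquad q_k=\max\left\{1,\,2^J\min\{t_k,1-t_k\}\right\}\, ,\qquad s_k=\delta\,q_k^{\kappa}\, .
\]
The numbers $\ell\,h_k$, $\delta\,q_k$ and $\delta\,q_{k+1}$ are comparable, and $\delta\leq s_k\leq\sqrt{\delta\ell}\leq1$. Each $q_k$ is a power of $2$, and each power occurs at most four times. Therefore
\begin{equation}\label{e:sums}
\delta\sum_kq_k^{2\kappa-1}+\delta\sum_kq_k^{\frac{p-1-\kappa(n-1)}{p}}\leq C\,\eta\, .
\end{equation}
Indeed, if $p<\frac{n+1}{2}$ both exponents are negative. If $p=\frac{n+1}{2}$ both vanish, and $N\leq C\log(\e+\delta^{-1})$.

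Let $U_0=U$ and $U_N=U'$. For $0<k<N$ let $U_k$ be a core of $B_{s_k}(\gamma(t_k))\subset B_{R_1}$. Each $U_k$ is an $s_k$-packet. Choose $z_k\in U_k$ uniformly and independently, and write $\EE$ for expectation.

\emph{Step 2: its energy is almost minimal.} We claim that
\begin{equation}\label{e:energy}
\EE\sum_{k=0}^{N-1}\frac{d^2(z_k,z_{k+1})}{h_k}\leq d^2+C\,\eta\,\ell\, .
\end{equation}
The first and last terms are at most $C\delta^2\,2^J\leq C\delta\ell$. For $1\leq k\leq N-2$ set
\[
e_k=\frac{d^2(y,z_k)}{t_k}+\frac{d^2(z_k,z_{k+1})}{h_k}-\frac{d^2(y,z_{k+1})}{t_{k+1}}\, .
\]
For arbitrary points $z_k,z_{k+1}\in M$, the triangle and Cauchy-Schwarz inequalities give
\begin{equation}\label{e:excess}
0\leq e_k\leq\frac{d^2(y,z_k)}{t_k}+\frac{d^2(z_k,z_{k+1})}{h_k}+\frac{d^2(z_{k+1},y')}{1-t_{k+1}}-d^2\, .
\end{equation}
Let $H$ be the heat kernel, regarded as a probability density in its second variable. Since $\Delta\,d^2(w,\cdot)\leq2n$ in the sense of distributions, for all $w,w'\in M$
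\[
\int_Md^2(w,z)\,H(w',z,t)\,dz\leq d^2(w,w')+2n\,t\, .
\]
Suppose for the moment that $z_j$, for $j=k,k+1$, were independent with densities $H(\gamma(t_j),\cdot,s_j^2)$. The right side of \eqref{e:excess} vanishes at the points $\gamma(t_j)$, so its expectation would be at most
\[
2n\left(\frac{s_k^2}{t_k}+\frac{s_k^2+s_{k+1}^2}{h_k}+\frac{s_{k+1}^2}{1-t_{k+1}}\right)\leq C\,\delta\,\ell\,q_k^{2\kappa-1}\, .
\]
By \cite{LY}, $H(w',\cdot,s^2)\geq c(n)/\Vol(B_s(w'))$ on $B_s(w')$. By \eqref{e:core}, the uniform probability density on $U_j$ is therefore at most $C\,H(\gamma(t_j),\cdot,s_j^2)$. As $e_k\geq0$, we get $\EE\,e_k\leq C\delta\ell\,q_k^{2\kappa-1}$ for the actual distribution as well. Now
\[
\sum_{k=1}^{N-2}\frac{d^2(z_k,z_{k+1})}{h_k}\leq\sum_{k=1}^{N-2}e_k+\frac{d^2(y,z_{N-1})}{t_{N-1}}\, .
\]
Since $d(y,z_{N-1})\leq t_{N-1}\,d+\delta$, the last term is at most $d^2+C\delta\ell$. With \eqref{e:sums} this proves \eqref{e:energy}.

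\emph{Step 3: the deformation.} For $0\leq\tau\leq1$ set
\[
\omega_k(\tau)=1-\tau+\tau\left((1-t_k)\,\e^{-\alpha}+t_k\,\e^{-\beta}\right)\, ,\qquad z_k(\tau)=\Phi_{-\log\omega_k(\tau)}\,z_k\, .
\]
Then $|\log\omega_k|\leq2$ and $|\log\omega_{k+1}-\log\omega_k|\leq C\ell\,h_k$. By Lemma \ref{l:crude},
\begin{equation}\label{e:length}
d_k(\tau):=d(z_k(\tau),z_{k+1}(\tau))\leq C\,\ell\,h_k\leq C\,\delta\,q_k\, .
\end{equation}
Write $I_k(\tau)=|S|[z_k(\tau),z_{k+1}(\tau)]$ and consider
\[
\cA(\tau)=\sum_{k=0}^{N-1}\frac{\omega_k\,\omega_{k+1}\,d_k^2}{2\,h_k}\, .
\]
Apply Lemma \ref{l:variation} with $\lambda=-\dot\omega_k/\omega_k$ and $\lambda'=-\dot\omega_{k+1}/\omega_{k+1}$. The term $\frac{\lambda+\lambda'}{2}d_k^2$ cancels against the derivative of $\omega_k\omega_{k+1}$. Moreover,
\[
\omega_k\,\omega_{k+1}\,(\lambda-\lambda')=\dot\omega_{k+1}\,\omega_k-\dot\omega_k\,\omega_{k+1}=(\e^{-\beta}-\e^{-\alpha})\,h_k\, ,
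\]
so the terms involving $u$ telescope. Using \eqref{e:length}, we obtain
\begin{equation}\label{e:Aprime}
\left|\cA'+(\e^{-\beta}-\e^{-\alpha})\left(u(z_N(\tau))-u(z_0(\tau))\right)\right|\leq C\,\ell\sum_kI_k\, .
\end{equation}

Since $\omega_k$ is affine in $t_k$, we also have
\[
\sum_k\frac{h_k}{\omega_k\,\omega_{k+1}}=\frac{1}{\omega_0}\sum_k\left(\frac{t_{k+1}}{\omega_{k+1}}-\frac{t_k}{\omega_k}\right)=\frac{1}{\omega_0\,\omega_N}\, .
\]
At $\tau=1$ this equals $\e^{\alpha+\beta}$. The triangle and Cauchy-Schwarz inequalities then give $\frac12\e^{-\alpha-\beta}d^2(\Phi_\alpha z_0,\Phi_\beta z_N)\leq\cA(1)$. Integrating \eqref{e:Aprime}, we find that almost surely
\begin{multline}\label{e:integrated}
\tfrac12\,\e^{-\alpha-\beta}\,d^2(\Phi_\alpha z_0,\Phi_\beta z_N)+(\e^{-\beta}-\e^{-\alpha})\left(\bar u_\beta(z_N)-\bar u_\alpha(z_0)\right)\\
\leq\cA(0)+C\,\ell\sum_k\int_0^1I_k\,d\tau\, .
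\end{multline}
The trajectories of $z_0$ and $z_N$ stay within $L\delta$ of those of $y$ and $y'$. Also $d(\Phi_\alpha z_0,\Phi_\beta z_N)$ and $|\e^{-\beta}-\e^{-\alpha}|$ are at most $C\ell$. So replacing $z_0,z_N$ by $y,y'$ changes the left side by at most $C\delta\ell$.

\emph{Step 4: the error term.} Fix $\tau$. The points $z_k(\tau)$ and $z_{k+1}(\tau)$ are independent. They lie in sets of diameter at most $Cs_k$ and volume at least $s_k^n/C$, and their densities are at most $C$ times the uniform ones. H\"older's inequality along the geodesic, \eqref{e:length} and the second inequality of \eqref{e:segment} give
\[
(\EE\,I_k)^p\leq\EE\,I_k^p\leq C\,(\delta\,q_k)^{p-1}\,s_k^{1-n}\,\delta^n=C\,\delta^p\,q_k^{p-1-\kappa(n-1)}\, .
\]
Hence $\sum_k\EE\,I_k\leq C\eta$ by \eqref{e:sums}. Take expectations in \eqref{e:integrated} and use \eqref{e:energy}.
\end{proof}

\subsection{Almost dilations}

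For each $y\in B_3$ fix a core $U_y$ of $B_\delta(y)$ and a point $\hat y\in U_y$. For $\frac14\leq\lambda\leq4$ define
\[
\lambda\cdot y=\Phi_{\log\lambda}\,\hat y\, .
\]
This is Lipschitz in $\lambda$, with constant $C$, and $d(1\cdot y,y)\leq\delta$.

\begin{Cor}\label{c:dilation}
For $y,y'\in B_3$ and $\lambda,\mu\in[\frac14,4]$,
\begin{align}
d(\lambda\cdot y,\lambda\cdot y')&=\lambda\,d(y,y')+O(\eta)\, ,\label{e:P1}\\
\rho(\lambda\cdot y)&=\lambda\,\rho(y)+O(\eta)\, ,\label{e:P2}\\
d(\lambda\cdot(\mu\cdot y),(\lambda\mu)\cdot y)&=O(\eta)\qquad\text{if }\mu\cdot y\in B_3\text{ and }\lambda\mu\in[\tfrac14,4]\, .\label{e:P3}
\end{align}
If $y,y'\in B_2$ and $\lambda\in[\frac12,1]$, then
\begin{multline}\label{e:P4}
d^2(y,\lambda\cdot y')=\lambda\,d^2(y,y')+(1-\lambda)\left(\rho^2(y)-\lambda\,\rho^2(y')\right)\\
+O\big(\eta\,(\eta+d(y,y')+1-\lambda)\big)\, .
\end{multline}
\end{Cor}

\begin{proof}
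For $|\alpha|,|\beta|\leq2$, the sets $\Phi_\alpha U_y$ and $\Phi_\beta U_{y'}$ are $\delta$-packets in $B_{R_0}$. Apply Proposition \ref{p:key} to these with times $-\alpha,-\beta$, and to $U_y,U_{y'}$ with times $\alpha,\beta$. By \eqref{e:reverse} and Lemma \ref{l:crude},
\begin{equation}\label{e:twosided}
|W_{\alpha,\beta}(\hat y,\hat y')|\leq C\,\eta\,\left(\delta+d(y,y')+|\alpha-\beta|\right)\, .
\end{equation}
We use the elementary fact that $|s^2-t^2|\leq C\eta\,(\eta+t)$, for $s,t\geq0$, implies $s=t+O(\eta)$. Then the case $\alpha=\beta$ gives \eqref{e:P1}. The trajectory of $\hat x$ stays in $B_{C\delta}$, so taking $y'=x$ gives \eqref{e:P2}. For \eqref{e:P3}, apply Lemma \ref{l:crude} to the packets $\Phi_{\log\mu}U_y$ and $U_{\mu\cdot y}$.

Next take $y'=x$, $\alpha=0$ and $\beta=-1$ in \eqref{e:twosided}. Since $u=O(\delta^2)$ on $B_{C\delta}$, this gives $\frac{\e-1}{2}\rho^2(\hat y)-(\e-1)\,u(\hat y)=O(\eta)$. So $u=\rho^2/2+O(\eta)$ on $B_3$. For $y'\in B_2$ and $\lambda\in[\frac12,1]$, it follows from this and \eqref{e:P2} that
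\[
\bar u_{\log\lambda}(\hat y')=\frac{\rho^2(y')}{2}\int_0^1\frac{d\tau}{(1-\tau+\tau/\lambda)^2}+O(\eta)=\frac{\lambda\,\rho^2(y')}{2}+O(\eta)\, .
\]
Insert this in \eqref{e:twosided} with $\alpha=0$ and $\beta=\log\lambda$, and multiply by $2\lambda$. The errors in $u$ carry a factor $1-\lambda$, and we obtain \eqref{e:P4}.
\end{proof}

\subsection{Constructing the cone}

Let $Y=\partial B_1$. For $y,y'\in Y$ define $\angle(y,y')\in[0,\pi]$ by $d(y,y')=2\sin\frac{\angle(y,y')}{2}$, and put
\[
D(r,r',\theta)=\left(r^2+r'^2-2\,r\,r'\cos\theta\right)^{\frac12}\, .
\]
Define $\psi:Y\times(0,1]\to M$ recursively by
\[
\psi(y,r)=r\cdot y\ \text{ for }r>\tfrac12\, ,\qquad\psi(y,r)=\tfrac12\cdot\psi(y,2r)\ \text{ for }r\leq\tfrac12\, .
\]
Errors do not accumulate in this recursion, because a sequence with $\epsilon_0=O(\eta)$ and $\epsilon_{j+1}\leq\epsilon_j/2+O(\eta)$ is $O(\eta)$ uniformly in $j$. For instance, \eqref{e:P2} gives
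\begin{equation}\label{e:radius}
\rho(\psi(y,r))=r+O(\eta)\, .
\end{equation}
In particular $\psi$ is well defined and takes values in $B_2$.

\begin{Lem}\label{l:psi}
Every point of $\overline{B_1}$ is within $O(\eta)$ of the image of $\psi$, and for some constant $C_1$
\begin{equation}\label{e:cosine}
\left|d(\psi(y,r),\psi(y',r'))-D(r,r',\angle(y,y'))\right|\leq C_1\,\eta\, .
\end{equation}
\end{Lem}

\begin{proof}
By \eqref{e:P3}, $\psi(y,r)$ is within $O(\eta)$ of $r\cdot y$ for $r>\frac14$. We first show that
\begin{equation}\label{e:semigroup}
d(\lambda\cdot\psi(y,r),\psi(y,\lambda r))=O(\eta)\qquad\text{for }\lambda\in[\tfrac12,1]\, .
\end{equation}
If $r>\frac12$, both points are within $O(\eta)$ of $(\lambda r)\cdot y$. If $r\leq\frac12$, the first is within $O(\eta)$ of $\frac12\cdot(\lambda\cdot\psi(y,2r))$ by \eqref{e:P3}, and the second equals $\frac12\cdot\psi(y,2\lambda r)$. By \eqref{e:P1}, the error at $r$ is then at most half the error at $2r$ plus $O(\eta)$. This proves \eqref{e:semigroup}.

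Let $\theta=\angle(y,y')$. We prove \eqref{e:cosine} first for $r=1$, where $\psi(y,1)$ may be replaced by $y$. Note that $D^2(1,r',\theta)=(1-r')^2+r'\,d^2(y,y')$. For $r'>\frac12$, \eqref{e:P4} gives $d^2(y,\psi(y',r'))=D^2+O(\eta\,(\eta+D))$, which is enough. For $r'\leq\frac12$, \eqref{e:P4} and \eqref{e:radius} give
\[
d^2(y,\psi(y',r'))=\tfrac12\,d^2(y,\psi(y',2r'))+\tfrac12-r'^2+O(\eta)\, .
\]
The function $D^2(1,r',\theta)$ satisfies this recursion exactly. So the two squares differ by $O(\eta)$. Since $D\geq\frac12$ here, the distances also differ by $O(\eta)$.

In general, let $E(r,r')$ be the left side of \eqref{e:cosine}, with $r\geq r'$. By \eqref{e:P1} and \eqref{e:semigroup}, $E(\lambda r,\lambda r')\leq\lambda\,E(r,r')+O(\eta)$ for $\lambda\in[\frac12,1]$. Start from $(1,r'/r)$ and apply this once with a suitable $\lambda$ and then repeatedly with $\lambda=\frac12$. This proves \eqref{e:cosine}.

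Finally, let $\epsilon$ be the supremum over $z\in\overline{B_1}$ of the distance from $z$ to the image of $\psi$. Suppose that $\rho(z)\geq\frac13$. By \eqref{e:P2} and continuity, there is $\mu\in[1-O(\eta),4)$ with $y=\mu\cdot z\in Y$. By \eqref{e:P3}, $z$ is within $O(\eta)$ of $\psi(y,\min\{1,\mu^{-1}\})$. If instead $\rho(z)<\frac13$, then $2\cdot z\in B_1$. By \eqref{e:P1}, \eqref{e:P3} and the definition of $\psi$, the point $z$ is within $\epsilon/2+O(\eta)$ of the image. Hence $\epsilon=O(\eta)$.
\end{proof}

It remains to replace $\angle$ by a true metric.

\begin{proof}[Proof of Theorem \ref{t:conical}]
Let $y_0,\dots,y_k$ be a chain in $Y$, with consecutive points distinct and total angle $\theta=\sum_i\angle(y_{i-1},y_i)<\pi$. Draw rays from the origin of the plane with these successive angles. The segment from radius $r\leq1$ on the first ray to radius $r'\leq1$ on the last meets the $i$-th ray at a radius $r_i\in(0,1]$. The triangle inequality for the points $\psi(y_i,r_i)$, together with \eqref{e:cosine}, gives
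\begin{equation}\label{e:develop}
D(r,r',\angle(y_0,y_k))\leq D(r,r',\theta)+(k+1)\,C_1\,\eta\, .
\end{equation}
Take $k=2$ and $r=r'=1$. As $\eta$ is small, there is a constant $K$ such that
\begin{equation}\label{e:merge}
\angle(y_0,y_2)\leq\theta+K\eta\qquad\text{whenever }\theta\leq\tfrac{2\pi}{3}\, .
\end{equation}

Let the cost of a chain be $\sum_i(\angle(y_{i-1},y_i)+K\eta)$. For $y\neq y'$, let $d_Y(y,y')$ be the smaller of $\pi$ and the infimum of the costs of chains from $y$ to $y'$. With $d_Y(y,y)=0$, this is a metric, and $d_Y\leq\angle+K\eta$.

By \eqref{e:merge}, two consecutive steps of total angle at most $\frac{2\pi}{3}$ can be merged without increasing the cost. A chain of cost less than $\pi$ in which no such merge is possible has at most three steps. Since $D$ is nondecreasing and $1$-Lipschitz in the angle, \eqref{e:develop} now gives
\[
D(r,r',\angle(y,y'))-4\,C_1\eta\leq D(r,r',d_Y(y,y'))\leq D(r,r',\angle(y,y'))+K\eta\, .
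\]
(When $d_Y(y,y')=\pi$ the first inequality is trivial.) Extend $\psi$ by sending the vertex to $x$. By Lemma \ref{l:psi} and \eqref{e:radius}, it maps the unit ball of $C(Y,d_Y)$ with distortion $O(\eta)$ onto a set within Hausdorff distance $O(\eta)$ of $B_1$.
\end{proof}

The approximation just constructed sends the vertex to $x$, so the same bound holds for the pointed distance. By passing to an $\eta$-net we may take $Y$ to be compact. We do not claim that $Y$ is a length space.

\section{Distance to the space of cones}\label{s:dist}

\subsection{The main estimate}

\begin{Thm}\label{t:main}
Given $n\geq3$, $\V_m>0$ and $1\leq p\leq\frac{n+1}{2}$, there are constants $C=C(n,\V_m,p)$ and $c=c(n,\V_m)>1$ with the following property. If $M^n$ has nonnegative Ricci curvature and $\V_M\geq\V_m$, then for all $x\in M$ and $r>0$
\begin{equation}
\Theta_{r/c}\leq C\,\eta(\delta)\, ,\qquad\text{where }\delta^n=r^{-n}\int_{b\leq r}\left|\Hess_{b^2}-\frac{\Delta b^2}{n}\,g\right|^p\, .
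\end{equation}
In particular, \eqref{e:main1} and \eqref{e:main2} hold, and \eqref{e:main3} holds for $n=3$.
\end{Thm}

\begin{proof}
Put $\Lambda=n\,c_0^{-n}$, $R=20\,\e^{6\Lambda}$ and $c=2R$, and rescale so that $r=c$. With $a$ as in Lemma \ref{l:poincare}, set $u=b^2/(2a)$. By \eqref{e:facts}, $|\nabla u|\leq\Lambda\rho$ and $|\Delta u|\leq\Lambda$. Moreover,
\[
\Hess_u-g=\frac{T}{2a}+\left(\frac{|\nabla b|^2}{a}-1\right)g\, .
\]
Since $B_{2R}\subset\{b\leq c\}$, Lemma \ref{l:poincare} gives
\begin{equation}\label{e:ST}
\int_{B_R}|\Hess_u-g|^p\leq C\int_{b\leq c}|T|^p\, .
\end{equation}
As $\Vol(B_1)\geq\V_m$, the estimate follows from Theorem \ref{t:conical}. For the last claims take $p=1$ or $p=2$ and use \eqref{e:mono}. Note that $2<\frac{n+1}{2}$ exactly when $n\geq4$.
\end{proof}

Integrating over scales gives a Dini condition, as well as a lower bound in the second monotonicity formula of \cite{C}.

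\begin{Cor}
If $n\geq4$, then
\begin{align}
\sum_{k=-\infty}^{\infty}\Theta_{2^k}^{\,n}&\leq C\,(1-b_\infty^2)\, ,\\
r^{1-n}\int_0^r\Theta_{s/c}^{\,n}\,\frac{ds}{s}&\leq C\left(r^{2-n}\,[A-n\V_0]\right)'\, .
\end{align}
\end{Cor}

\begin{proof}
Since $r^n\cE(r)$ is nondecreasing,
\begin{equation}\label{e:slow}
\cE(s)\geq2^{-n}\,\cE(r)\qquad\text{for }r\leq s\leq2r\, .
\end{equation}
The limits of $A$ and $V$ give $\int_0^\infty\cE\,\frac{dr}{r}=(n-2)\,\V_0\,(1-b_\infty^2)$. So the first claim follows from \eqref{e:main1}.

Let $Q$ be the integrand in \eqref{e:mono}. The second formula of \cite{C} states that
\[
\left(r^{2-n}[A-n\V_0]\right)'=\frac{r^{1-n}}{2}\int_{b\leq r}Q\,b^{-n}\, .
\]
Since $b^{-n}\geq n\int_b^rs^{-n-1}ds$, this is at least $n\,r^{1-n}\int_0^r\cE\,\frac{ds}{s}$. Now use \eqref{e:main1} again.
\end{proof}

\subsection{Sharpness}

The power $n$ is already forced by a cone with a rounded tip.

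\begin{Thm}\label{t:sharp}
For each $n\geq3$ there is a complete metric on $\RR^n$ with nonnegative sectional curvature and Euclidean volume growth such that, for every $p\geq1$ and all large $r$,
\begin{equation}
\Theta_r\geq\frac{1}{C\,r}\, ,\qquad\cE(r)+r^{-n}\int_{b\leq r}|T|^p\leq C\,r^{-n}\, .
\end{equation}
Hence \eqref{e:main1} and \eqref{e:main2} fail for all large $r$, whatever $C$ and $c$ are, if the power $n$ is replaced by a smaller one.
\end{Thm}

\begin{proof}
Let $g=d\rho^2+\varphi^2(\rho)\,g_{\mathbf{S}^{n-1}}$, where $\varphi$ is smooth and concave, $\varphi=\rho$ on $[0,1]$, and $\varphi'=\frac23$ on $[2,\infty)$. Let $x$ be the origin. Then $G=(n-2)\int_\rho^\infty\varphi^{1-n}$. For $\rho\geq2$ the metric is conical and $b$ is a multiple of $\varphi$, so $T$ and $\Ric(\nabla b,\nabla b)$ vanish. For $\rho\leq1$ we have $G=\rho^{2-n}+\text{const}$, so $\Hess_{b^2}$ is bounded. This gives the second inequality.

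If the first fails, there are $r_i\to\infty$ and correspondences between $B_{r_i}$ and balls $B_{r_i}(v_i)$ in cones, with distortion $\epsilon_i\to0$. Let $x_i$ correspond to the vertex $v_i$. Then $d(x_i,\cdot)\leq r_i+\epsilon_i$ on $B_{r_i}$. Since $\varphi\geq\frac23\rho$, the metric $g$ dominates a cone metric in which opposite rays make the angle $\frac{2\pi}{3}$. So the point at radius $r$ opposite to $x_i$ is at distance at least $r+\rho(x_i)/2$ from $x_i$. It follows that $\rho(x_i)\leq2\epsilon_i$.

Fix opposite points $y,y'$ at a radius $\sigma>1$ so large that $d(y,y')<2\sigma$. This is possible since $d(y,y')/\sigma\to\sqrt3$ as $\sigma\to\infty$. Dilate the corresponding points of the cones by $1/\sigma$, return to $M$, and pass to a subsequential limit. We obtain $z,z'\in M$ with
\[
\rho(z)=\rho(z')=1\, ,\qquad d(z,y)=d(z',y')=\sigma-1\, ,\qquad d(z,z')=d(y,y')/\sigma<2\, .
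\]
The first two conditions put $z$ and $z'$ on the radial segments to $y$ and $y'$. They are thus opposite points on the boundary of the flat ball $B_1$. Radial retraction onto $\overline{B_1}$ does not increase length, so $d(z,z')=2$. This is a contradiction.
\end{proof}

\section{Distance between scales and uniqueness}\label{s:unique}

\subsection{An averaged distance}

In the example above, $\Theta_r$ is large compared with $\cE(r)^{1/2}$ because the Gromov-Hausdorff distance sees a set of very small volume. We therefore turn to a distance that weighs sets by their measure.

\begin{Def}
For compact metric spaces with probability measures, $X=(X,d,\mu)$ and $X'=(X',d',\mu')$, set
\begin{equation}
\DD(X,X')=\inf_\pi\iint|d(z,z')-d'(w,w')|\,d\pi(z,w)\,d\pi(z',w')\, ,
\end{equation}
where $\pi$ ranges over the couplings of $\mu$ and $\mu'$.
\end{Def}

Up to a factor $2$, this is the Gromov-Wasserstein distance of M\'emoli, \cite{Me}. It satisfies the triangle inequality and is continuous under measured Gromov-Hausdorff convergence. It vanishes exactly when there is a measure-preserving isometry between the supports.

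Let $\nu_r=r^{-n}\,(1-b/r)_+\,d\Vol$. By \eqref{e:facts}, its mass lies between two positive constants. Let $\mu_r$ be $\nu_r$ normalized to have mass one, and put $X_r=(\{b\leq r\},\,d/r,\,\mu_r)$.

\begin{Thm}\label{t:speed}
With $c$ as in Theorem \ref{t:main}, for all $0<r\leq s\leq2r$
\begin{equation}
\DD(X_r,X_s)\leq C\,r^{-n}\int_{b\leq cr}|T|\leq C'\,\cE(cr)^{\frac12}\, .
\end{equation}
\end{Thm}

\begin{proof}
The second inequality is Cauchy-Schwarz. For the first, rescale so that $r=1$. Let $u$ and $R$ be as in the proof of Theorem \ref{t:main}, let $\Phi_t$ be the flow of $\nabla u$, and put $S=\Hess_u-g$ and $\sigma=\int_{B_R}|S|$. By \eqref{e:ST} it is enough to show that $\DD(X_1,X_s)\leq C\sigma$. For $0\leq t\leq\log2$, the sets $\{b\leq\e^t\}$ and $\Phi_t\{b\leq1\}$ lie in $B_{R/2}$.

By Lemma \ref{l:variation}, $\left|\frac{d}{dt}\left(\e^{-t}d(\Phi_tz,\Phi_tz')\right)\right|\leq|S|[\Phi_tz,\Phi_tz']$. Integrating and using Lemma \ref{l:segment} gives
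\begin{equation}\label{e:meandist}
\iint\left|d(z,z')-s^{-1}d(\Phi_{\log s}z,\Phi_{\log s}z')\right|d\mu_1(z)\,d\mu_1(z')\leq C\sigma\, .
\end{equation}

Next let $J_t$ be the Jacobian of $\Phi_t$ and $\chi(\xi)=(1-\xi)_+$. The pullback of $\nu_{\e^t}$ by $\Phi_t$ has density $m_t=\e^{-nt}\,\chi(\e^{-t}\,b\circ\Phi_t)\,J_t$. Along the flow, $\frac{d}{dt}\log J_t=\Delta u$ and $\frac{d}{dt}\log b=\Delta u/n$. So for almost every $t$
\[
|\partial_tm_t|\leq2\,J_t\left(|\Delta u-n|\,1_{\{b\leq\e^t\}}\right)\circ\Phi_t\, .
\]
Thus $\int|m_{\log s}-m_0|\leq C\sigma$. After normalizing, $(\Phi_{\log s})_*\mu_1$ and $\mu_s$ differ by at most $C\sigma$ in total variation. There is therefore a coupling of $\mu_1$ and $\mu_s$ under which $w=\Phi_{\log s}z$ with probability at least $1-C\sigma$. The diameters are bounded, so the claim follows from \eqref{e:meandist}.
\end{proof}

\subsection{Criteria for uniqueness}

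\begin{Thm}\label{t:unique}
Let $M$ have nonnegative Ricci curvature and Euclidean volume growth. If
\begin{equation}\label{e:dini}
\int_1^\infty\sqrt{\cE(r)}\,\frac{dr}{r}<\infty\, ,
\end{equation}
then the tangent cone at infinity is unique. Moreover, $X_r$ converges to a weighted ball $X_\infty$ in this cone, and
\begin{equation}\label{e:rate}
\DD(X_r,X_\infty)\leq C\int_{cr}^\infty\sqrt{\cE(s)}\,\frac{ds}{s}\, .
\end{equation}
\end{Thm}

\begin{proof}
By Theorem \ref{t:speed}, the triangle inequality and \eqref{e:slow}, the distance $\DD(X_r,X_s)$ is bounded by the right side of \eqref{e:rate} for all $s\geq r$.

Suppose that $(M,d/r_i,x)$ converges to a tangent cone at infinity. By \cite{ChC1} and \cite{ChC2}, the limit is a metric cone with vertex $v$, and the rescaled volumes converge to the Hausdorff measure $\cH^n$. Since $b/\rho\to b_\infty$, the spaces $X_{r_i}$ converge in $\DD$ to the closed ball of radius $1/b_\infty$ about $v$, with probability measure proportional to $(1-b_\infty\,d(v,\cdot))\,\cH^n$. This limit $X_\infty$ satisfies \eqref{e:rate}.

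Any two such limits are thus at distance zero, so there is a measure-preserving isometry between them. It preserves $\cH^n$, and therefore also the continuous density. The density is maximal only at the vertex, so the vertices correspond. An isometry between such balls that matches the vertices extends by dilation to the cones.
\end{proof}

In the next corollary, the second condition is the criterion of \cite[Section 4.4]{C}, in the range $\alpha<1$ that the argument there requires. That argument relied on \eqref{e:claimed}.

\begin{Cor}
Each of the following conditions, assumed for all large $r$, implies that the tangent cone at infinity is unique.
\begin{enumerate}
\item $A(r)-A(\infty)\leq K\,(\log r)^{-1-\epsilon}$ for some $K$ and $\epsilon>0$.
\item For some $K$ and $0<\alpha<1$, the function $F=2(n-1)V-A-K$ is nonnegative and satisfies $-r\,F'\geq F^{1+\alpha}$.
\end{enumerate}
\end{Cor}

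\begin{proof}
In either case we show that $\int_r^\infty\cE\,\frac{ds}{s}=O((\log r)^{-1-\epsilon})$ for some $\epsilon>0$. In the first case, since $A$ is nonincreasing, this integral is at most
\[
2(n-1)\left(V(r)-V(\infty)\right)=2(n-1)\,r^{-n}\int_0^rs^{n-1}\left(A(s)-A(\infty)\right)ds\, ,
\]
which has the required decay. In the second case the integral is at most $F(r)$, and the differential inequality gives $F=O((\log r)^{-1/\alpha})$.

By the Cauchy-Schwarz inequality, the range $2^j\leq\log r\leq2^{j+1}$ then contributes $O(2^{-j\epsilon/2})$ to the integral in \eqref{e:dini}. So Theorem \ref{t:unique} applies.
\end{proof}

\end{document}
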